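\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\numberwithin{equation}{section}
\begin{document}

\title[The critical exponent for Reifenberg theorems]{The critical exponent for effective Reifenberg theorems in Banach spaces}
\author{Claude}
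\date{Autonomous unpublished manuscript}

\begin{abstract}
Edelen, Naber and Valtorta proved measure, packing and rectifiability estimates for measures in a Banach space whose $k$-dimensional Jones numbers satisfy $\int\beta^k(x,r)^\alpha\frac{dr}{r}\le M^{\alpha/2}$. They reached exponents $\alpha>1$ in Hilbert spaces, and in smooth spaces when $k=1$, and suggested that for $k\ge2$ general smooth spaces allow no such power gain.

We show that the gain is available in every dimension, and we determine it exactly. For every Banach space $X$ and every $1\le k<\dim X$, the estimates hold for the $L^q$ $\beta$-numbers with exponent $\alpha$ if and only if $\alpha\le q$ and $X$ has martingale type $\alpha$. Bi-Lipschitz parametrizations behave differently: for $k\ge2$, the bi-Lipschitz Reifenberg theorem with exponent $2$ holds only in spaces isomorphic to a Hilbert space.
\end{abstract}

\maketitle
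\tableofcontents

\section{Introduction}

Reifenberg's theorem \cite{reif} parametrizes, in a bi-H\"older way, any closed subset of $\R^n$ which stays close to $k$-planes at all points and scales. To control $k$-dimensional measure one needs the errors to be summable over scales. Following Jones \cite{jones} and David--Semmes \cite{DS}, the error of a Borel measure $\mu$ in a ball of a Banach space $X$ is measured by
\begin{gather}
\beta^k_{\mu,q}(x,r)^q=\inf_{L}\ r^{-k-q}\int_{B_r(x)}d(z,L)^q\,d\mu(z)\,,
\end{gather}
where $L$ ranges over affine $k$-planes. The classical case is $q=2$.

In $\R^n$ it suffices to sum the \emph{squares} of such numbers. This gives bi-Lipschitz parametrizations (Toro \cite{toro}, David--Toro \cite{DT}), rectifiability (Azzam--Tolsa \cite{AT}), and effective measure bounds (Naber--Valtorta \cite{NV}, Edelen--Naber--Valtorta \cite{ENV1}). Mi\'skiewicz \cite{mis} obtained measure bounds for all $q\ge2$, and Tolsa \cite{tolsa} showed that the rectifiability criterion fails for $q<2$. For traveling salesman theorems in Hilbert space, see Schul \cite{schul} and Hyde \cite{hyde}.

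Edelen, Naber and Valtorta \cite{ENV} studied measures in a Banach space under the condition
\begin{gather}\label{eq:intro}
\int\beta^k_{\mu,q}(x,r)^\alpha\,\frac{dr}{r}\le M^{\alpha/q}\,,
\end{gather}
with $q=2$. They proved measure and packing bounds in three cases: $\alpha=1$ in any space; $\alpha=2$ in Hilbert spaces; and $k=1$ when the modulus of smoothness
\[
\rho_X(t)=\sup\Big\{\tfrac12\big(\|x+y\|+\|x-y\|\big)-1:\ \|x\|=1,\ \|y\|=t\Big\}
\]
is $O(t^\alpha)$. Badger and McCurdy \cite{BM} later found the sharp exponents for curves in $\ell^p$. For $k\ge2$, the pointwise bi-Lipschitz estimate behind the power gain fails even in $(\R^3,\ell^4)$ \cite[Section 5]{ENV}, and this led the authors of \cite{ENV} to expect no gain in their measure bounds for general smooth spaces. As far as we know, $\alpha=1$ has remained the best exponent for $k\ge2$ in spaces such as $\ell^p$, $p\neq2$.

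\medskip

In this paper we find all the admissible exponents, for all $X$ and $k$. They do not depend on $k$, and they are governed by martingales. By a \emph{dyadic martingale} we mean a finite martingale $f=(f_j)_{j=0}^n$ for the dyadic filtration of $[0,1)$, with $f_0=0$. Write $d_j=f_j-f_{j-1}$. The space $X$ has \emph{martingale type} $\alpha$, with constant $T$, if every such $X$-valued $f$ satisfies
\begin{gather}\label{eq:mtype}
\Ex\|f_n\|^\alpha\le T^\alpha\sigma(f)\,,\qquad \sigma(f):=\sum_j\Ex\|d_j\|^\alpha\,.
\end{gather}
Every space has martingale type $1$, and no nonzero space has martingale type $\alpha>2$. By a theorem of Pisier \cite{pisier}, \cite[Chapter 10]{pisierbook}, for $1<\alpha\le2$ the property holds exactly when $X$ has an equivalent norm with modulus of smoothness $O(t^\alpha)$. Moreover, if $\rho_X(t)\le Ct^\alpha$ then $T$ is bounded in terms of $C$ and $\alpha$.

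We avoid the obstruction of \cite{ENV} by never comparing consecutive approximating manifolds. We write the approximating planes as graphs over one fixed plane, and stop when the slope exceeds $1$. Along each line parallel to a coordinate axis the slopes are close to a martingale, so \eqref{eq:mtype} and Fubini's theorem show that we rarely stop. Stopping at large angles goes back to David--Semmes \cite{DS} and L\'eger \cite{leger}, and the iteration on bad regions is taken from \cite{ENV1,ENV}. In the dual direction, martingale cotype is known to control affine approximation of vector-valued functions; see Hyt\"onen--Naor \cite{HN} and Hyt\"onen--Merikoski \cite{HM}.

\section{Main theorems}

Throughout, $X$ is a real Banach space, $1\le k<\dim X$, and $1\le\alpha,q<\infty$. Balls are open, and non-Borel sets are measured by outer measure. A set is \emph{countably $k$-rectifiable} if, up to an $\haus^k$-null set, it is covered by countably many Lipschitz images of subsets of $\R^k$. We write $\Theta^k_*(\mu,x)$ and $\Theta^{*,k}(\mu,x)$ for the lower and upper limits of $r^{-k}\mu(B_r(x))$ as $r\to0$.

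Our main result is the following measure and packing estimate.

\begin{theorem}\label{thm:main}
Let $X$ have martingale type $\alpha$ with constant $T$, and let $q\ge\alpha$. Let $\mu$ be a Borel measure on $X$, let $\cS\subset B_1(0)$ be any set, and let $r_s\in[0,1)$ for $s\in\cS$. Assume that for some $M>0$
\begin{gather}\label{eq:hyp}
\int_{r_s}^4\beta^k_{\mu,q}(s,r)^\alpha\,\frac{dr}{r}\le M^{\alpha/q}\qquad\forall s\in\cS\,.
\end{gather}
Then there are a countable set $\cS'\subset\cS$ and a countably $k$-rectifiable set $K\subset\{s\in\cS:r_s=0\}$ such that, with $c=c(k,\alpha,q,T)$,
\begin{gather}
\mu\Big(\cS\setminus\Big(K\cup\bigcup_{s\in\cS'}B_{r_s}(s)\Big)\Big)\le cM\,,\qquad \haus^k(K)+\sum_{s\in\cS'}r_s^k\le c\,.
\end{gather}
\end{theorem}

The setting of \cite[Theorem 2.1]{ENV} is that $q=2$, $\cS$ has full measure, and all $r_s>0$, so that $K=\emptyset$. Thus the smoothness power of $X$ is an admissible exponent for every $k$. In $L^p$, $1<p<\infty$, we may take $\alpha=\min\{p,2\}$.

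\begin{remark}\label{rem:limit}
In \cite{ENV} the integral \eqref{eq:hyp} ends at $2$. If $X$ is uniformly smooth, Theorem \ref{thm:main} holds with this upper limit too, with $c$ depending also on $\rho_X$. In a general Banach space the upper limit must exceed $2$, even when $\alpha=1$. Both facts are proved in Section \ref{sec:limit}.
\end{remark}

Under a density assumption we obtain a bound on the whole measure. Case A) below includes discrete packing measures, and measures with lower density less than $b$.

\begin{corollary}\label{cor:discrete}
Let $X,\alpha,q$ be as in Theorem \ref{thm:main}, and let $\mu$ be a Borel measure with
\[
\mu\Big(x\in B_1(0):\ \int_0^4\beta^k_{\mu,q}(x,r)^\alpha\frac{dr}{r}>M^{\alpha/q}\Big)\le\Gamma\,.
\]
Assume that either
\begin{enumerate}
\item[A)] for $\mu$-a.e.\ $x$ there is $r\in(0,1)$ with $\mu(B_r(x))\le br^k$; or
\item[B)] $\mu\le b\haus^k$.
\end{enumerate}
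Then $\mu(B_1(0))\le c(k,\alpha,q,T)(M+b)+\Gamma$.
\end{corollary}

The same exponents give rectifiability.

\begin{theorem}\label{thm:rect}
Let $X,\alpha,q$ be as in Theorem \ref{thm:main}, and let $\mu$ be a Borel measure with $\mu(X\setminus B_1(0))=0$. Suppose that for $\mu$-a.e.\ $x$
\[
\int_0^2\beta^k_{\mu,q}(x,r)^\alpha\frac{dr}{r}<\infty\,,\qquad\Theta^{*,k}(\mu,x)>0\,,\qquad\Theta^k_*(\mu,x)<\infty\,.
\]
Then $\mu$ is concentrated on a countably $k$-rectifiable set, and $\mu\ll\haus^k$.
\end{theorem}

The hypotheses on $X$, $\alpha$ and $q$ cannot be weakened in any Banach space.

\begin{theorem}\label{thm:sharp}
Suppose that $\alpha>q$, or that $X$ does not have martingale type $\alpha$. Then for every $\eps>0$ there are a compact, purely $k$-unrectifiable set $E\subset B_1(0)$ and a measure $\mu$ concentrated on $E$, with $c(k)^{-1}\le\mu(E)\le c(k)$, such that for all $x\in E$
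\[
\int_0^\infty\beta^k_{\mu,q}(x,r)^\alpha\frac{dr}{r}\le\eps\,,\qquad\Theta^k_*(\mu,x)=0\,,\qquad c(k)^{-1}\le\Theta^{*,k}(\mu,x)\le c(k)\,.
\]
\end{theorem}

These measures violate the conclusion of Theorem \ref{thm:rect}. They also rule out the conclusion of Theorem \ref{thm:main} with any constant $c$, even for positive radii: choosing $r_s>0$ with $\mu(B_{r_s}(s))\le\eps r_s^k$, it would give $\mu(E)\le c(\eps+\eps^{q/\alpha})$. Hence \emph{each of Theorems \ref{thm:main} and \ref{thm:rect} holds in $X$ if and only if $\alpha\le q$ and $X$ has martingale type $\alpha$.} In particular, for $q=2$ some power gain is possible exactly when $X$ has an equivalent uniformly smooth norm, since every such space has martingale type $\alpha$ for some $\alpha>1$ \cite{pisier}.

\subsection{Reifenberg-flat sets}
Call a closed set $S$ \emph{$(k,\delta)$-Reifenberg flat} if for all $x\in S$ and $r>0$ there is a $k$-plane $L\ni x$ with $S\cap B_r(x)\subset B_{\delta r}(L)$ and $L\cap B_r(x)\subset B_{\delta r}(S)$. Let $\beta^k_{S,\infty}(x,r)$ be the infimum of the $\delta$ for which the first inclusion can be achieved.

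We say that $X$ has the \emph{bi-Lipschitz property with exponent $\alpha$} if there are $\delta>0$ and $\Lambda<\infty$ such that the following holds. Whenever $S$ is $(k,\delta)$-Reifenberg flat and $\int_0^\infty\beta^k_{S,\infty}(x,r)^\alpha\frac{dr}{r}\le\delta$ for all $x\in S$, every bounded subset of $S$ embeds in $\R^k$ with distortion at most $\Lambda$. This property is invariant under renorming. By \cite[Proposition 2.9]{ENV} and scaling, it holds with $\alpha=1$ in every space and with $\alpha=2$ in Hilbert spaces.

The example of \cite{ENV} rules out bi-Lipschitz constants $1+O(\eps^2)$, but it is finite-dimensional, so it does not rule out this property. We show that here the power gain really is lost.

\begin{theorem}\label{thm:bilip}
Let $k\ge2$ and $1<\alpha\le2$. If $X$ has the bi-Lipschitz property with exponent $\alpha$, then $X$ has Rademacher type $\alpha$ and cotype $2$. In particular:
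\begin{enumerate}
\item[i.] in $\ell^p$, $2<p<\infty$, the property fails for every $\alpha>1$;
\item[ii.] the property holds with $\alpha=2$ if and only if $X$ is isomorphic to a Hilbert space.
\end{enumerate}
\end{theorem}

We do not know whether the property holds for $k\ge2$ in $\ell^p$ when $1<\alpha\le p<2$.

\section{Preliminaries}

Unless stated otherwise, $c$ denotes a constant depending only on $k,\alpha,q$, and on $T$ when martingale type is assumed. On $\R^k$ we use the sup norm $|\cdot|$. Dyadic cubes are half-open, with side $\ell(Q)$ and volume $|Q|$. Two cubes \emph{touch} if their closures meet.

\subsection{Beta numbers}
We abbreviate $\beta=\beta^k_{\mu,q}$. These numbers are monotone in $\mu$ and invariant under the rescaling $\mu\mapsto r^{-k}\mu(x+r\,\cdot)$. Multiplying $\mu$ by $\lambda$ multiplies $\beta$ by $\lambda^{1/q}$. From the definition,
\begin{gather}\label{eq:mono}
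\beta(x,r)\le(R/r)^{1+k/q}\beta(x',R)\qquad\text{if }B_r(x)\subset B_R(x')\,,
\end{gather}
and therefore
\begin{gather}\label{eq:sum}
\sum_{j\ge0}\beta(x,2^jr)^\alpha\le c\int_r^\infty\beta(x,t)^\alpha\frac{dt}{t}\,.
\end{gather}
By \eqref{eq:mono}, $\beta(x,\cdot)$ is continuous off a countable set, and $\liminf_{x'\to x}\beta(x',r)\ge\beta(x,r)$ at each point of continuity. By Fatou's lemma, $x\mapsto\int_0^R\beta(x,r)^\alpha\frac{dr}r$ is lower semicontinuous, hence Borel.

\subsection{Coordinates and graphs}\label{sec:coord}
Let $V\subset X$ be a $k$-dimensional subspace. By Auerbach's lemma and Hahn--Banach, $V$ has a basis of unit vectors $v_i$ with biorthogonal unit functionals $v_i^*\in X^*$. Put $Y=\bigcap_i\ker v_i^*$, and write $x=(u,y)\in\R^k\times Y$ for $x=\sum_iu_iv_i+y$. Then
\begin{gather}\label{eq:coord}
|u|\le\|x\|\,,\qquad\|y\|\le(k+1)\|x\|\,,\qquad\|x\|\le k|u|+\|y\|\,.
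\end{gather}
Hence, if $L$ is the graph of an affine map $a:\R^k\to Y$ with $\lip(a)\le2$,
\begin{gather}\label{eq:vert}
d(x,L)\le\|y-a(u)\|\le(k+3)\,d(x,L)\,.
\end{gather}
Note that $Y$ is a subspace of $X$, and $X$ is isomorphic to a subspace of $Y^{k+1}$. So $X$ and $Y$ have the same martingale types, Rademacher types and cotypes.

For an affine map $g$ from $\R^k$ to a normed space, and a cube $Q$, we have
\begin{gather}\label{eq:affine}
\lip(g)\,\ell(Q)\le2\sup_Q\|g\|\,,\qquad\sup_{3Q}\|g\|\le3\sup_Q\|g\|\,.
\end{gather}

\subsection{Martingale type}
For the examples we need the failure of \eqref{eq:mtype} to occur with high probability. The proof uses Burkholder's good-$\lambda$ method \cite{burk}.

\begin{lemma}\label{lem:fail}
If $Y$ does not have martingale type $\alpha$, then for every $\theta\in(0,1)$ there is a $Y$-valued dyadic martingale with $\sigma(f)\le\theta$ and $\Pb(\|f_n\|>1/\theta)>1-\theta$.
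\end{lemma}

\begin{proof}
Suppose this fails for some $\theta$. By scaling, there is $\sigma_0>0$ such that $\sigma(f)\le\sigma_0$ implies $\Pb(\|f_n\|>1)\le1-\theta$. By stopping, the same holds with $f^*=\max_j\|f_j\|$ in place of $\|f_n\|$.

Let $0<\sigma(f)\le\sigma_0$, and run $N=\lfloor\sigma_0/\sigma(f)\rfloor$ independent copies of $f$ one after another. This gives a dyadic martingale $g$ with $\sigma(g)\le\sigma_0$, and $g^*>1$ as soon as one copy has maximum greater than $2$. Hence $(1-\Pb(f^*>2))^N\ge\theta$, and so $\Pb(f^*>2)\le C\sigma(f)$ with $C=C(\theta,\sigma_0)$. This bound is trivial when $\sigma(f)>\sigma_0$. By homogeneity, after changing $C$,
\begin{gather}\label{eq:weak}
\lambda^\alpha\,\Pb(f^*>\lambda)\le C\sigma(f)\qquad\text{for all $f$ and all $\lambda>0$}\,.
\end{gather}

Put $S_j=(\sum_{i\le j}\|d_i\|^\alpha)^{1/\alpha}$. In a dyadic martingale $\|d_j\|$ is determined at time $j-1$. Thus, for $\gamma\in(0,1)$, keeping only those $d_j$ for which $\max_{i<j}\|f_i\|>\lambda$ and $S_j\le\gamma\lambda$ defines a dyadic martingale $g$. It has $\sigma(g)\le(\gamma\lambda)^\alpha\Pb(f^*>\lambda)$. On $\{f^*>3\lambda,\ S_n\le\gamma\lambda\}$ the first value of $\|f_j\|$ above $\lambda$ is at most $2\lambda$, so $g^*>\lambda$. By \eqref{eq:weak},
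\[
\Pb(f^*>3\lambda)\le\Pb(S_n>\gamma\lambda)+C\gamma^\alpha\,\Pb(f^*>\lambda)\,.
\]
Integrating against $\alpha\lambda^{\alpha-1}d\lambda$ gives $(3^{-\alpha}-C\gamma^\alpha)\Ex(f^*)^\alpha\le\gamma^{-\alpha}\sigma(f)$. For small $\gamma$ this is \eqref{eq:mtype}, a contradiction.
\end{proof}

\section{Tilting estimates in Banach spaces}

The next lemma replaces the Pythagorean theorem. It is the only place where the proof of Theorem \ref{thm:main} uses martingale type.

\begin{lemma}[Tilting Lemma]\label{lem:tilt}
Let $Y$ have martingale type $\alpha$ with constant $T$. Let $\cT$ be a family of dyadic subcubes of a cube $Q_0\subset\R^k$ which contains the parent of each of its members $Q\ne Q_0$. For $Q\in\cT$ let $a_Q:\R^k\to Y$ be affine and let $\eps_Q\ge0$. Assume that
\begin{gather}\label{eq:compat}
\sup_Q\|a_Q-a_R\|\le(\eps_Q+\eps_R)\,\ell(Q)
\end{gather}
whenever $Q,R\in\cT$, and either $R$ is a child of $Q$, or $R$ touches $Q$ and has the same size. Then every disjoint family $\cF\subset\cT$ satisfies
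\begin{gather}\label{eq:tilt}
\sum_{Q\in\cF}\lip(a_Q-a_{Q_0})^\alpha|Q|\le c(k,\alpha,T)\sum_{Q\in\cT}\eps_Q^\alpha|Q|\,.
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $\cT$ is finite and $Q_0=[0,1)^k$. If $\alpha=1$, then \eqref{eq:affine} and \eqref{eq:compat} give $\lip(a_Q-a_{Q_0})\le4\sum_{P\in\cT,\,P\supset Q}\eps_P$, and we sum over $\cF$. So let $\alpha>1$.

\emph{The case $k=1$.} For each endpoint $z$ of an interval of $\cT$, choose a shortest $I_z\in\cT$ having $z$ as an endpoint, and set $F(z)=a_{I_z}(z)$. Extend $F$ affinely between consecutive endpoints. Let $m_I$ be the mean of $F'$ on $I$, and put $e_I=\|m_I-a_I'\|$ for $I\in\cT$.

Let $N(I)$ be the set of $J\in\cT$ with $|J|\le|I|$ which share an endpoint with $I$. Let $z$ be an endpoint of $I$. The ancestors of $I_z$ of length at most $|I|$ all have $z$ as an endpoint, and the largest of them touches $I$. Applying \eqref{eq:compat} along this chain gives $\|F(z)-a_I(z)\|\le c\sum_{J\in N(I)}\eps_J|J|$. Therefore
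\[
e_I\le c\sum_{J\in N(I)}\eps_J\frac{|J|}{|I|}\,.
\]
The family $N(I)$ has at most four intervals of each length. Put $\theta=(\alpha-1)/2>0$ and write $t=t^{(1+\theta)/\alpha}t^{\theta/\alpha}$ for $t=|J|/|I|$. H\"older's inequality gives
\[
e_I^\alpha|I|\le c\sum_{J\in N(I)}\eps_J^\alpha|J|\Big(\frac{|J|}{|I|}\Big)^\theta\,.
\]
Each $J$ belongs to $N(I)$ for at most four intervals $I$ of each length. Hence
\begin{gather}\label{eq:errors}
\sum_{I\in\cT}e_I^\alpha|I|\le c\sum_{J\in\cT}\eps_J^\alpha|J|\,.
\end{gather}

Consider the dyadic martingale generated by the step function $F'-m_{Q_0}$. If a dyadic interval $I$ has no child in $\cT$, then $F$ is affine on $I$, and the martingale difference which splits $I$ vanishes there. If $I$ has a child $J\in\cT$, that difference has constant norm on $I$, equal to
\[
\|m_J-m_I\|\le e_J+e_I+2(\eps_I+\eps_J)\,.
\]
So \eqref{eq:mtype} and \eqref{eq:errors} give $\int_0^1\|F'-m_{Q_0}\|^\alpha\le c\sum_{\cT}\eps_J^\alpha|J|$. By Jensen's inequality and disjointness, the same bound holds for $\sum_{I\in\cF}\|m_I-m_{Q_0}\|^\alpha|I|$. Since $\|a_I'-a_{Q_0}'\|\le e_I+\|m_I-m_{Q_0}\|+e_{Q_0}$, another use of \eqref{eq:errors} proves \eqref{eq:tilt}.

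\emph{The general case.} Fix a line parallel to the $i$-th axis which meets $Q_0$. The cubes of $\cT$ meeting this line cut out a family of dyadic intervals, each from a unique cube. Together with the restrictions of the $a_Q$, this family satisfies the hypotheses with $k=1$. Apply that case and integrate over all such lines:
\[
\sum_{Q\in\cF}\|\partial_ia_Q-\partial_ia_{Q_0}\|^\alpha|Q|\le c\sum_{Q\in\cT}\eps_Q^\alpha|Q|\,.
\]
Summing over $i$ completes the proof.
\end{proof}

\section{Power gain: examples}

In this section we prove Theorems \ref{thm:sharp} and \ref{thm:bilip}. By \eqref{eq:coord} we may assume that $X=\R^k\times Y$ with norm $\max\{|u|,\|y\|\}$, where $Y\ne0$. For a continuous $Y$-valued function $F$ on $\R$ or $\R^k$, put
\[
\Omega_F(u,r)=\inf_{a\text{ affine}}\ r^{-1}\sup_{|u'-u|<r}\|F(u')-a(u')\|\,.
\]
This is a seminorm in $F$. We will use the following consequence of H\"older's inequality. If $w(t)=\min\{t^{\theta},t^{-\theta'}\}$ with $\theta,\theta'>0$, if $0<h_{j+1}\le h_j/2$, and if $A_j\ge0$, then
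\begin{gather}\label{eq:young}
\int_0^\infty\Big(\sum_jA_j\,w(r/h_j)\Big)^\alpha\frac{dr}{r}\le c(\alpha,\theta,\theta')\sum_jA_j^\alpha\,.
\end{gather}

\subsection{Building blocks}
We first work with $1$-dimensional $\beta$-numbers in $\R\times Y$. An \emph{$\eta$-block} consists of $N\ge2$ points $z_i=(i/N,y_i)$, $0\le i<N$, with $\|y_i\|\le1$, and a set $G$ of at least $(1-\eta)N$ indices. We require that for each $i\in G$, with $\nu=N^{-1}\sum_j\delta_{z_j}$,
\begin{gather}\label{eq:block}
\|z_i-z_j\|\ge\frac1{\eta N}\quad\forall j\ne i\,,\qquad\int_0^\infty\beta^1_{\nu,q}(z_i,r)^\alpha\frac{dr}{r}\le\eta\,.
\end{gather}

\begin{lemma}\label{lem:blocks}
Under the hypothesis of Theorem \ref{thm:sharp}, $\eta$-blocks exist for every $\eta\in(0,1)$.
\end{lemma}

\begin{proof}
\emph{Suppose $\alpha>q$.} Fix a unit vector $e\in Y$ and a large $n$, and put $N=n2^n$. Let $y_i=2^{-j}e$, where $j\in\{1,\dots,n\}$ and $j\equiv i$ mod $n$. The points are $2^{-n}=n/N$ separated, so $\beta^1_{\nu,q}(z_i,r)=0$ for $r\le2^{-n}$. For larger $r$, each height $2^{-j}$ carries mass at most $3r/n$ in $B_r(z_i)$. If $h$ is the lowest height occurring in this ball, the others satisfy $2^{-j}\le2(2^{-j}-h)\le4r$. Testing with the line $\R\times\{he\}$ gives $\beta^1_{\nu,q}(z_i,r)^q\le cn^{-1}\min\{1,r^{-q}\}$. So the integral in \eqref{eq:block} is at most $cn^{1-\alpha/q}$. For large $n$ we have a block, with $G$ the set of all indices.

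\emph{Suppose $Y$ does not have martingale type $\alpha$}, so that $\alpha>1$. Take $f$ from Lemma \ref{lem:fail}, with $\theta$ small. Let $F_j(t)=\int_0^td_j$ on $[0,1]$, extended by zero, and let $F=\sum_jF_j$. Put $h_j=2^{1-j}$. On each dyadic interval $I$ of length $h_j$, the function $F_j$ is a tent which vanishes at the endpoints and has slopes $\pm c_I$. Here $\sum_I\|c_I\|^\alpha h_j=\Ex\|d_j\|^\alpha$. In particular
\[
\sup\|F\|\le\sum_jh_j^{1-1/\alpha}\theta^{1/\alpha}\le1\,.
\]

If $r\le h_j$, then $\Omega_{F_j}(t,r)$ is at most the sum of $\|c_I\|$ over the boundedly many $I$ having an endpoint or midpoint within $r$ of $t$. If $r\ge h_j$, then $\Omega_{F_j}(t,r)^\alpha\le(h_j/r)^\alpha\sum\|c_I\|^\alpha$, summed over the $I$ meeting $(t-r,t+r)$. Integrating in $t$,
\[
\int_\R\Omega_{F_j}(t,r)^\alpha dt\le c\,\Ex\|d_j\|^\alpha\min\{r/h_j,\ (h_j/r)^{\alpha-1}\}\,.
\]
By Minkowski's inequality and \eqref{eq:young},
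\begin{gather}\label{eq:omega}
\int_0^\infty\!\!\int_\R\Omega_F(t,r)^\alpha\,dt\,\frac{dr}{r}\le c\,\sigma(f)\le c\theta\,.
\end{gather}

Set $y_i=F(i/N)$ with $N$ very large. For all but $2\theta N$ indices $i$, the function $f_n$ is constant, of norm greater than $1/\theta$, within distance $1/(\theta N)$ of $i/N$. For these indices $\|z_i-z_j\|\ge1/(\theta N)$ whenever $j\neq i$.

Next, $\beta^1_{\nu,q}(z_i,r)=0$ for $r\le1/N$. For $r>1/N$ we have $\nu(B_r(z_i))\le3r$, and so
\[
\beta^1_{\nu,q}(z_i,r)\le3\,\Omega_F(i/N,r)\le6\,\Omega_F(t,2r)\qquad\text{if }|t-i/N|\le1/N\,.
\]
By \eqref{eq:omega}, the integral in \eqref{eq:block} has average at most $c\theta$ over $i$. If $\theta$ is small compared with $\eta^2$, Chebyshev's inequality provides $G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
We nest the blocks in a Cantor construction, in the spirit of Tolsa's example \cite{tolsa}. Fix a small $\eta\le1/4$. For $m\ge1$ take an $\eta_m$-block $(N_m,z^m_i,G_m,\nu_m)$ with $\eta_m=2^{-m}\eta$. Put $\ell_0=1$ and $\ell_m=\ell_{m-1}/N_m$. For $\omega\in\prod_mG_m$ define
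\[
x_m(\omega)=\sum_{j=1}^m\ell_{j-1}z^j_{\omega_j}\,,\qquad x(\omega)=\lim_mx_m(\omega)\,,\qquad\text{so that }\ \|x(\omega)-x_m(\omega)\|\le2\ell_m\,.
\]
Restrict the uniform product measure on $\prod_m\{0,\dots,N_m-1\}$ to $\prod_mG_m$. Let $\mu_1$ be its image under $x$, and let $E_1$ be the compact range of $x$. The first coordinate of $x(\omega)$ is $\sum_m\omega_m\ell_m$, so every ball satisfies $\mu_1(B_r)\le2r$. Since $\sum\eta_m\le1/4$, a cylinder obtained by fixing $\omega_1,\dots,\omega_m$ has mass between $\ell_m/2$ and $\ell_m$.

Put $R_m=\ell_m/(2\eta_m)\ge4\ell_m$ and $R_0=\infty$. A block has diameter at most $2$, so \eqref{eq:block} gives $R_m\le\ell_{m-1}\le R_{m-1}$. If $\omega$ and $\omega'$ first differ in place $m$, then
\[
\|x(\omega)-x(\omega')\|\ge\ell_m/\eta_m-4\ell_m\ge R_m\,.
\]
Fix $x=x(\omega)$. Then $E_1\cap B_{R_m}(x)$ comes only from the $m$-th cylinder of $\omega$. Hence
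\[
\mu_1(B_{R_m}(x))\le\ell_m=2\eta_mR_m\,,\qquad\mu_1(B_{5\ell_m}(x))\ge\ell_m/2\,.
\]
So the lower density is $0$, and the upper density lies in $[1/10,2]$.

Now let $R_m\le r<R_{m-1}$. Move each point $x(\omega')\in B_r(x)$ to $x_m(\omega')$. This displaces it by at most $2\ell_m$, into $B_{2r}(x_m(\omega))$. The resulting measure is dominated by the copy of $\nu_m$ rescaled by $\ell_{m-1}$ and translated by $x_{m-1}(\omega)$. By Minkowski's inequality and $\mu_1(B_r)\le2r$,
\[
\beta^1_{\mu_1,q}(x,r)\le c\,\beta^1_{\nu_m,q}\big(z^m_{\omega_m},2r/\ell_{m-1}\big)+c\,\ell_m/r\,.
\]
Integrating and summing over $m$ gives $\int_0^\infty\beta^1_{\mu_1,q}(x,r)^\alpha\frac{dr}r\le c\sum_m(\eta_m+\eta_m^\alpha)\le c\eta$.

Let $E=E_1\times[0,1]^{k-1}$, and let $\mu$ be the product of $\mu_1$ with Lebesgue measure. Balls are products, so $\beta^k_{\mu,q}((x,w),r)\le c\beta^1_{\mu_1,q}(x,r)$, and the density bounds carry over. A dilation depending only on $k$ places $E$ in $B_1(0)$.

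The upper density bounds make $\mu$ comparable to $\haus^k\llcorner E$ \cite[2.10.19]{fed}. By Kirchheim's theorem \cite{kirch}, a countably $k$-rectifiable set of finite $\haus^k$-measure in a metric space has positive lower density almost everywhere. Since $\Theta^k_*(\mu,\cdot)=0$ on $E$, the set $E$ is purely $k$-unrectifiable.\qed

\subsection{Failure of the bi-Lipschitz theorem}
We prove Theorem \ref{thm:bilip}. Statement i.\ follows from the first assertion, since $\ell^p$ does not have cotype $2$ for $p>2$. Statement ii.\ follows from the first assertion and Kwapie\'n's theorem \cite{kwap}: a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space. So assume the bi-Lipschitz property. Below, $\varepsilon_j$ are independent uniform signs.

For $F:\R^k\to Y$ consider the seminorm
\[
[F]=\sup_u\Big(\int_0^\infty\Omega_F(u,r)^\alpha\frac{dr}r\Big)^{1/\alpha}\,.
\]
We have $\Omega_F\le c[F]$. The graph of $F$ is therefore $(k,c[F])$-Reifenberg flat, and its $\beta_\infty$-numbers are at most $2\Omega_F$. So there is $\delta'>0$ such that, if $[F]\le\delta'$, every bounded subset of the graph admits a map $h$ into Euclidean $\R^k$ with
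\begin{gather}\label{eq:h}
\|x-x'\|\le|h(x)-h(x')|_2\le\Lambda\|x-x'\|\,.
\end{gather}
If a scalar function satisfies $|\phi_j|\le Ah_j$ and $|D^2\phi_j|\le A/h_j$, then $\Omega_{\phi_j}(u,r)\le cA\min\{r/h_j,h_j/r\}$. For $h_{j+1}\le h_j/2$ and $x_j\in Y$, \eqref{eq:young} then gives
\begin{gather}\label{eq:lacunary}
\Big[\sum_j\phi_jx_j\Big]\le cA\Big(\sum_j\|x_j\|^\alpha\Big)^{1/\alpha}\,.
\end{gather}

\medskip\noindent\textbf{Type $\alpha$.} Let $\sum_{j=1}^n\|x_j\|^\alpha$ be less than a small constant, and let $F(u)=\sum_jN^{-j}\sin(N^ju_1)x_j$ with $N\ge2$. Then $[F]\le\delta'$ by \eqref{eq:lacunary}, and $\|F\|\le1$. By \eqref{eq:h}, the graph over $[0,2\pi]^k$ has $\haus^k$-measure at most $c\Lambda^k$. This graph is the product of a curve and a cube, so
\[
\int_0^{2\pi}\Big\|\sum_j\cos(N^jt)x_j\Big\|\,dt\le c\Lambda^k\,.
\]
As $N\to\infty$ the angles $N^jt$ converge in law to independent uniform angles. Conditioning on the signs of their cosines, we get $\Ex\|\sum_j\varepsilon_jx_j\|\le c\Lambda^k$. By homogeneity and Kahane's inequality, $Y$ has type $\alpha$.

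\medskip\noindent\textbf{Twisting along a segment.} From now on our functions depend only on $(u_1,u_2)\in\R^2$. Let $I'$ be a compact segment in a line $\{\lambda=0\}$, where $\lambda(u)=u_2-au_1-b$, and let $U\supset I'$ be open. We claim there is a smooth $\phi$, supported in $U$ and with $[\phi]$ arbitrarily small, which vanishes on the line and equals $\lambda$ near $I'$. Indeed, take
\[
\phi(u)=\zeta(u_1)\,\frac1N\sum_{i=1}^Nh_i\,\psi(\lambda(u)/h_i)\,,\qquad h_i=2^{-i}h_0\,.
\]
Here $\psi$ is smooth and compactly supported with $\psi(t)=t$ near $0$, the function $\zeta$ is a cutoff equal to $1$ near the projection of $I'$, and $h_0$ is small. By \eqref{eq:lacunary}, $[\phi]=O(N^{1/\alpha-1})$, which tends to $0$ because $\alpha>1$.

\medskip\noindent\textbf{Cotype $2$.} We use twists to place diamond graphs inside a graph $F$, and then argue as Laakso \cite{laakso} and Lang--Plaut \cite{LP} do. Fix $x_1,\dots,x_n\in Y$ and $\eta\in(0,1)$. We construct smooth $F_j$ with $[F_j]\le j\delta'/n$, and finite families $\cP_j$ of closed segments, such that:
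\begin{itemize}
\item the segments of $\cP_j$ have slopes in $[-j/n,j/n]$;
\item their relative interiors are disjoint and contain no endpoint from $\cP_0,\dots,\cP_j$;
\item $F_j$ is affine near each $I\in\cP_j$.
\end{itemize}
Let $v_I$ denote the derivative of $F_j$ along $I$ with respect to $u_1$. Start with $F_0=0$ and $\cP_0=\{[0,1]\times\{0\}\}$.

For $I\in\cP_j$ let $I'$ be the concentric subsegment of relative length $1-\eta$. Choose disjoint open sets $U_I\supset I'$ on which $F_j$ is affine and which avoid all endpoints so far. With sufficiently small twists $\phi_I$ supported in $U_I$, put
\[
F_{j+1}=F_j+\sum_{I\in\cP_j}\phi_I\cdot\big(nx_{j+1}-\partial_2F_j|_{U_I}\big)\,.
\]
Then $F_{j+1}=F_j$ on each $I\in\cP_j$ and at all endpoints so far. Near $I'$, the function $F_{j+1}$ is affine with $\partial_2F_{j+1}=nx_{j+1}$.

Cut $I'$ into many equal segments $[a,b]$, of horizontal width $w$, and set $c^\pm=\frac{a+b}2\pm(0,\frac{w}{2n})$. The \emph{children} of $I$ are all the segments $[a,c^\pm]$ and $[c^\pm,b]$, and $\cP_{j+1}$ is the family of all children. For $w$ small they lie in the part of $U_I$ where $F_{j+1}$ is affine, so the listed properties persist. Half of the children $J$ have $v_J=v_I+x_{j+1}$, and half have $v_J=v_I-x_{j+1}$. Also $F_{j+1}(c^+)-F_{j+1}(c^-)=wx_{j+1}$.

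Let $F=F_n$, which agrees with $F_j$ at the endpoints from $\cP_j$. Take $h$ as in \eqref{eq:h}, and put $H(u)=h((u,0),F(u))$. For a segment $[a,b]$ of horizontal width $w$, let $e([a,b])=|H(b)-H(a)|_2/w$. By \eqref{eq:h}, $e(I)\le\Lambda\max\{1,\|v_I\|\}\le A:=\Lambda(1+\sum_i\|x_i\|)$, and the same bound holds for the two end pieces of $I$ outside $I'$. By the triangle inequality and convexity, $e(I)^2$ is at most $\eta A^2$ plus the average of $e([a,b])^2$ over the pieces of $I'$.

In Euclidean space, the sum of the squared diagonals of a quadrilateral is at most the sum of its squared sides. Apply this to $H(a),H(c^+),H(b),H(c^-)$, and note that $|H(c^+)-H(c^-)|_2\ge w\|x_{j+1}\|$. We obtain
\[
e(I)^2+\|x_{j+1}\|^2\le\eta A^2+\text{(average of $e(J)^2$ over the children $J$ of $I$)}\,.
\]
Choose a child uniformly at random at each step, and sum over $j$:
\[
\sum_j\|x_j\|^2\le n\eta A^2+\Lambda^2\Big(1+\Ex\Big\|\sum_j\varepsilon_jx_j\Big\|^2\Big)\,.
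\]
Let $\eta\to0$. Then replace $x_j$ by $tx_j$ and let $t\to\infty$. This shows that $Y$ has cotype $2$.\qed

\section{Covering Lemma}

We return to the setting of Theorem \ref{thm:main}, with the original norm on $X$. A \emph{piece of size} $t>0$ is a nonempty set $E\subset\cS$ such that $\diam E\le t$ and $r_s\le t$ for all $s\in E$.

\subsection{Intuition for the Covering Lemma}
We follow a piece down through the dyadic cubes of one fixed plane, and stop for one of three reasons. We may reach one of the given balls $B_{r_s}(s)$. The measure may concentrate near a $(k-1)$-plane. Or the best plane may have tilted too far. The stopped cubes are disjoint, so they pack automatically. In the last two cases we start again on smaller pieces. These have small total content, by dimension counting in the second case and by the Tilting Lemma in the third.

\begin{lemma}[Covering Lemma]\label{lem:cover}
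Let $X$ have martingale type $\alpha\le q$ with constant $T$. There are $\delta>0$ and $c$, depending only on $k,\alpha,q,T$, with the following property. Suppose that
\begin{gather}\label{eq:small}
\int_{r_s}^\infty\beta(s,r)^\alpha\frac{dr}{r}\le\delta^\alpha\qquad\forall s\in\cS\,.
\end{gather}
Then every piece $E$ of size $t$ admits a covering
\[
E\subset Z\cup K\cup\bigcup_{s\in\cS'}B_{r_s}(s)\cup\bigcup_iE_i
\]
which satisfies:
\begin{enumerate}
\item[A)] measure control: $Z$ is Borel and $\mu(Z)\le ct^k$;
\item[B)] packing control: $\cS'\subset E$ is countable with $\sum_{s\in\cS'}r_s^k\le ct^k$, and $K\subset\{s\in E:r_s=0\}$ is a $c$-Lipschitz image of a subset of $[0,4t]^k$;
\item[C)] decay: the $E_i$ are countably many pieces, of sizes $t_i$ with $\sum_it_i^k\le t^k/2$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main} given Lemma \ref{lem:cover}}
Replace $\mu$ by $\mu\llcorner B_1(0)$. For $s\in\cS$ and $r\ge2$ we then have $\beta(s,r)=(2/r)^{1+k/q}\beta(s,2)$, so \eqref{eq:hyp} gives $\int_{r_s}^\infty\beta(s,r)^\alpha\frac{dr}r\le cM^{\alpha/q}$. After multiplying $\mu$ by $\delta^q/(cM)$ we may assume \eqref{eq:small}, and we must prove the theorem with $M$ replaced by $1$.

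If $\cS$ is nonempty, it is a piece of size $2$. Apply Lemma \ref{lem:cover} to it, then to each resulting piece, and so on. The pieces of the $n$-th round have $\sum t_i^k\le2^{k-n}$. Let $K_\infty$ be the set of points which belong to some piece in every round. Then $\haus^k(K_\infty)=0$, and $r_s=0$ on $K_\infty$. Every other point of $\cS$ lies in one of the sets $Z$, $K$ or $B_{r_s}(s)$ produced along the way. We take the unions of these sets over all rounds, add $K_\infty$ to the union of the sets $K$, and sum the bounds A) and B).\qed

\section{Proof of Covering Lemma \ref{lem:cover}}

By scaling we assume $t=1$. Put $D=k+3$. Let $\chi=\chi(k)\le1/2$ be a power of $2$, to be fixed in \eqref{eq:chi}. The constants $c$ may depend on $\chi$, but not on $\delta$ or on the generation of a cube. We choose $\delta$ last.

\subsection{Construction}
Fix $s_0\in E$. By \eqref{eq:sum} and \eqref{eq:small} there is a $k$-plane $L_0$ with $\int_{B_{5D}(s_0)}d(x,L_0)^qd\mu\le c\delta^q$. Translate so that $0\in L_0$, and use the coordinates $x=(u,y)$ of Section \ref{sec:coord} with $V=L_0$. Then
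\begin{gather}\label{eq:top}
\int_{B_{5D}(s_0)}\|y\|^q\,d\mu\le c\delta^q\,.
\end{gather}
Let $Q_0\subset\R^k$ be the cube of side $4$ centered at the $u$-coordinate of $s_0$. It contains the $u$-coordinates of all points of $E$.

We examine dyadic subcubes of $Q_0$, one generation at a time. Each examined cube $Q$ comes with an affine map $b_Q:\R^k\to Y$ with $\lip(b_Q)\le1$, a slab
\[
\Sigma_Q=\{(u,y):\ u\in Q,\ \|y-b_Q(u)\|\le\chi\ell(Q)\}\,,
\]
and a set $E_Q\subset E\cap\Sigma_Q$. We begin with $b_{Q_0}=0$ and $E_{Q_0}=E\cap\Sigma_{Q_0}$. By \eqref{eq:coord}, for every subcube $P\subset Q$ with $\ell(P)\ge\chi\ell(Q)$,
\begin{gather}\label{eq:diam}
\diam\big(\Sigma_Q\cap\{u\in P\}\big)\le D\ell(P)\,.
\end{gather}

Cubes with $E_Q=\emptyset$ are dropped. We call each remaining examined cube $Q$:
\begin{itemize}
\item \emph{original}, if $r_s>D\ell(Q)$ for some $s\in E_Q$;
\item \emph{bad}, if it is not original and some affine hyperplane $H\subset\R^k$ satisfies
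\begin{gather}\label{eq:bad}
\mu\big(\Sigma_Q\cap\{d(u,H)>\chi\ell(Q)\}\big)<|Q|\,;
\end{gather}
\item \emph{good}, otherwise.
\end{itemize}
For a good cube $Q$, pick $s_Q\in E_Q$ and set
\[
B_Q=B_{3D\ell(Q)}(s_Q)\,,\qquad\beta_Q=\beta(s_Q,3D\ell(Q))+\delta\ell(Q)\,.
\]
Then $\Sigma_Q\subset B_Q$. Since $r_{s_Q}\le D\ell(Q)$, we have $\beta_Q\le c\delta$. Choose a $k$-plane $L_Q$ with
\begin{gather}\label{eq:LQ}
\int_{B_Q}d(x,L_Q)^q\,d\mu\le(3D\ell(Q))^{k+q}\beta_Q^q\,.
\end{gather}
Lemma \ref{lem:graph} will show that $L_Q$ is the graph of an affine map $a_Q$. We call $Q$ \emph{tilted} if $\lip(a_Q)>1$, and \emph{refined} otherwise.

Original, bad and tilted cubes are \emph{stopped}. If $Q$ is refined, we examine each of its children $R$, with
\[
b_R=a_Q\,,\qquad E_R=E_Q\cap\Sigma_R\,.
\]
If $E_R\neq\emptyset$, then $\Sigma_R$ meets $\Sigma_Q$, and \eqref{eq:diam} gives
\begin{gather}\label{eq:child}
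\Sigma_R\subset B_Q\,.
\end{gather}
The stopped cubes are pairwise disjoint, so their total volume is at most $4^k$.

\subsection{Graphicality}
On a good cube, the measure controls affine maps.

\begin{lemma}\label{lem:fit}
If $Q$ is good and $g$ is an affine map from $\R^k$ to a normed space, then
\[
\sup_Q\|g\|^q\le(2/\chi)^q\,|Q|^{-1}\int_{\Sigma_Q}\|g(u)\|^q\,d\mu(u,y)\,.
\]
\end{lemma}

\begin{proof}
By Hahn--Banach we may assume that $g$ is real-valued. Let $m=\sup_Q|g|$. If $\lip(g)\ell(Q)\le m/2$, then $|g|\ge m/2$ on $Q$, and $\mu(\Sigma_Q)\ge|Q|$ because $Q$ is good. Otherwise $H=g^{-1}(0)$ is a hyperplane, and $|g(u)|=\lip(g)\,d(u,H)$. Then $|g(u)|\ge\chi m/2$ on the set in \eqref{eq:bad}, which has measure at least $|Q|$.
\end{proof}

\begin{lemma}\label{lem:graph}
If $Q$ is good, then $L_Q$ is the graph of an affine map $a_Q$ with $\lip(a_Q)\le2$, and
\begin{gather}\label{eq:fit}
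\int_{B_Q}\|y-a_Q(u)\|^q\,d\mu\le c\,\beta_Q^q\,\ell(Q)^{k+q}\,.
\end{gather}
Moreover, if $Q_0$ is good then $\lip(a_{Q_0})\le1/2$.
\end{lemma}

\begin{proof}
We argue by induction on the generation. First,
\begin{gather}\label{eq:prev}
\int_{\Sigma_Q}\|y-b_Q(u)\|^q\,d\mu\le c\delta^q\ell(Q)^{k+q}\,.
\end{gather}
For $Q_0$ this follows from \eqref{eq:top}, since $\Sigma_{Q_0}$ meets $E$ and so lies in $B_{5D}(s_0)$. For other cubes it follows from \eqref{eq:child} and from \eqref{eq:fit} for the parent.

Write $L_Q=z+W$ with $W$ a linear subspace. Let $g(u)$ be the class of $(u,b_Q(u))-z$ in $X/W$. For $x=(u,y)$ we have
\[
\|g(u)\|=d\big((u,b_Q(u)),L_Q\big)\le\|y-b_Q(u)\|+d(x,L_Q)\,.
\]
Lemma \ref{lem:fit}, \eqref{eq:LQ}, \eqref{eq:prev} and \eqref{eq:affine} now give $\lip(g)\le c\delta$. Let $b'$ be the linear part of $b_Q$. Each vector $(e_i,b'e_i)$ is thus within $c\delta$ of $W$. So there is a linear map $(w_1,w_2):\R^k\to W$ with
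\[
|w_1v-v|+\|w_2v-b'v\|\le c\delta|v|\le|v|/4\,.
\]
In particular $w_1$ is invertible. Since $\dim W=k$, the space $W$ is the graph of $w_2w_1^{-1}$, which has norm at most $\frac54\cdot\frac43<2$. For $Q_0$ we have $b'=0$, and the norm is at most $\frac13$.

Finally, \eqref{eq:fit} follows from \eqref{eq:vert} and \eqref{eq:LQ}. Its constant depends only on $k$ and $q$, so constants do not accumulate in the induction.
\end{proof}

\subsection{Tilting control}
Next we compare neighboring cubes.

\begin{lemma}\label{lem:nbr}
Let $Q,R$ be examined cubes which are not dropped.
\begin{enumerate}
\item[i)] If they touch and have the same size, then $\diam(\Sigma_Q\cup\Sigma_R)\le(2D+1)\ell(Q)$.
\item[ii)] If they are good, and either are as in i) or $R$ is a child of $Q$, then
\[
\sup_Q\|a_Q-a_R\|\le c(\beta_Q+\beta_R)\ell(Q)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Q,R$ are good, that they touch, that $\ell(R)\in\{\ell(Q),\ell(Q)/2\}$, and that $\Sigma_R\subset B_Q$. By \eqref{eq:fit} for both cubes,
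\[
\int_{\Sigma_R}\|a_Q(u)-a_R(u)\|^qd\mu\le c(\beta_Q+\beta_R)^q\ell(Q)^{k+q}\,.
\]
In both cases of ii) we have $Q\subset3R$, so Lemma \ref{lem:fit} and \eqref{eq:affine} give the estimate in ii). The inclusion $\Sigma_R\subset B_Q$ holds for children by \eqref{eq:child}. For cubes of equal size it follows from i) for the same pair.

We prove i) by induction on the generation. For $Q=R$ it follows from \eqref{eq:diam}. Otherwise the parents of $Q$ and $R$ are good and touch, so ii) holds for them. At a point $z\in\overline Q\cap\overline R$ we get $\|b_Q(z)-b_R(z)\|\le c\delta\ell(Q)\le\ell(Q)$. The points $(z,b_Q(z))$ and $(z,b_R(z))$ lie in the closures of the two slabs, so i) follows from \eqref{eq:diam}.
\end{proof}

Let $Q$ be good, and let $P\supset Q$ be a dyadic subcube of $Q_0$. Then $P$ is good and $s_Q\in E_P$, so $B_P\subset B_{4D\ell(P)}(s_Q)$. Since $r_{s_Q}\le D\ell(Q)$, the bounds \eqref{eq:mono}, \eqref{eq:sum} and \eqref{eq:small} give $\sum_{P\supset Q}\beta_P^\alpha\le c\delta^\alpha$. Hence, for each $u\in Q_0$, the sum of $\beta_P^\alpha$ over all good $P\ni u$ is at most $c\delta^\alpha$. Integrating in $u$,
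\begin{gather}\label{eq:carleson}
\sum_{Q\text{ good}}\beta_Q^\alpha|Q|\le c\delta^\alpha\,.
\end{gather}

By Lemma \ref{lem:nbr}, the Tilting Lemma applies to the family of good cubes, with $\eps_Q=c\beta_Q$. Every tilted cube has $\lip(a_Q-a_{Q_0})\ge1/2$. So for $\delta$ small,
\begin{gather}\label{eq:tilted}
\sum_{Q\text{ tilted}}(D\ell(Q))^k\le c\delta^\alpha\le\frac14\,.
\end{gather}

\subsection{Measure control}
Define the excess sets
\[
Z_*=B_{5D}(s_0)\cap\{\|y\|>4\chi\}\,,\qquad Z_Q=B_Q\cap\{\|y-a_Q(u)\|>\chi\ell(Q)/2\}\quad\text{for refined }Q\,.
\]
For bad $Q$, let $Z_Q$ be the set in \eqref{eq:bad}. Let $Z$ be the union of all these Borel sets. For refined $Q$, Chebyshev's inequality and \eqref{eq:fit} give $\mu(Z_Q)\le c\beta_Q^q|Q|\le c\beta_Q^\alpha|Q|$. Here we used $\beta_Q\le1$ and $q\ge\alpha$. By \eqref{eq:top} and \eqref{eq:carleson},
\[
\mu(Z)\le c\delta^q+c\delta^\alpha+\sum_{Q\text{ bad}}|Q|\le c\,.
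\]
This is A).

We have $E\setminus Z_*\subset E_{Q_0}$. For refined $Q$, the set $E_Q\setminus Z_Q$ is covered by the sets $E_R$ of its children. So each point of $E\setminus Z$ either lies in $E_Q$ for a stopped cube $Q$, or lies in $E_Q$ for a refined cube $Q$ of every generation. Let $K$ be the set of points of the second kind.

\subsection{The limit set}
If $s\in K$, then $r_s\le D\ell(Q)$ for arbitrarily small $Q$, so $r_s=0$. Let $x=(u,y)$ and $x'=(u',y')$ be distinct points of $K$. Whenever the cubes of side $\ell$ containing $u$ and $u'$ touch, Lemma \ref{lem:nbr} gives $\|x-x'\|\le3D\ell$. So there is a smallest such $\ell$. The cubes of the next generation do not touch, and so $|u-u'|\ge\ell/2$. Hence $\|x-x'\|\le6D|u-u'|$, and $K$ is a $6D$-Lipschitz image of a subset of $Q_0$.

\subsection{Finishing the proof of Lemma \ref{lem:cover}}
It remains to cover $E_Q\setminus Z$ for each stopped cube $Q$.

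If $Q$ is \emph{original}, choose $s\in E_Q$ with $r_s>D\ell(Q)$ and put it in $\cS'$. Then $E_Q\subset B_{r_s}(s)$ by \eqref{eq:diam}. The cube $Q_0$ is not original, because all radii are at most $1$. So $Q$ has a parent, which is not original, and therefore $r_s\le2D\ell(Q)$.

If $Q$ is \emph{tilted}, then $E_Q$ is a piece of size $D\ell(Q)$. We take it as one of the $E_i$.

If $Q$ is \emph{bad}, at most $c_1(k)\chi^{1-k}$ of its dyadic subcubes $P$ of side $\chi\ell(Q)$ meet $\{d(u,H)\le\chi\ell(Q)\}$. The corresponding sets $E_Q\cap\{u\in P\}$ cover $E_Q\setminus Z_Q$, and each has diameter at most $D\chi\ell(Q)$ by \eqref{eq:diam}. If such a set contains a point $s$ with $r_s>D\chi\ell(Q)$, then it lies in $B_{r_s}(s)$. We put $s$ in $\cS'$, and note that $r_s\le D\ell(Q)$. Otherwise the set is empty or is a piece of size $D\chi\ell(Q)$, which we take as one of the $E_i$.

Each stopped cube contributes at most $c|Q|$ to $\sum_{\cS'}r_s^k$, which completes B). The pieces coming from bad cubes contribute to $\sum_it_i^k$ at most
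\begin{gather}\label{eq:chi}
\sum_{Q\text{ bad}}c_1\chi^{1-k}(D\chi\ell(Q))^k\le c_1(4D)^k\chi\le\frac14\,,
\end{gather}
where the last inequality is our choice of $\chi(k)$. Together with \eqref{eq:tilted}, this gives C).\qed

\section{Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:discrete}]
Let $\cS$ be the set of points of $B_1(0)$ at which the integral is at most $M^{\alpha/q}$. In case A), remove a null set from $\cS$ and choose $r_s\in(0,1)$ with $\mu(B_{r_s}(s))\le br_s^k$. In case B), take $r_s=0$. In either case Theorem \ref{thm:main} gives
\[
\mu(\cS)\le cM+b\sum_{s\in\cS'}r_s^k+b\haus^k(K)\le c(M+b)\,.\qedhere
\]
\end{proof}

\subsection{Rectifiability}
We prove Theorem \ref{thm:rect}, beginning with absolute continuity. Let $\cS_n$ be the set where the integral is at most $n$ and $\Theta^k_*<n$. For $r\le1/2$, apply Theorem \ref{thm:main}, rescaled, to $\cS_n\cap B_r(x)$. Use radii $r_s\in(0,r)$ with $\mu(B_{r_s}(s))\le nr_s^k$. We get $\mu(\cS_n\cap B_r(x))\le c(n^{q/\alpha}+n)r^k$ for every $x$. So $\haus^k$-null subsets of $\cS_n$ are $\mu$-null. Since the $\cS_n$ cover $\mu$-almost every point, $\mu\ll\haus^k$.

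Next we reduce to finite measures. Take $x\in B_1(0)$ at which the integral is finite, and $r<2$ with $B_1(0)\subset B_r(x)$. Then $\beta(x,r)<\infty$, so $\int d(z,L)^qd\mu<\infty$ for some $k$-plane $L$. The restrictions of $\mu$ to the open sets $\{d(\cdot,L)>1/n\}$ are finite and satisfy the hypotheses, and $L$ is rectifiable. So we may assume that $\mu$ is finite.

Every countably $k$-rectifiable set lies in a Borel one. Choose such a Borel set $R$ of maximal $\mu$-measure, so that every countably $k$-rectifiable subset of $X\setminus R$ is $\mu$-null. For $\eps,r_0>0$ consider the Borel set
\[
\cS=\Big\{x\notin R:\ \int_0^{r_0}\beta(x,r)^\alpha\frac{dr}r\le\eps^{\alpha/q}\Big\}\,.
\]
Theorem \ref{thm:main}, rescaled and with $r_s=0$, gives $\mu(\cS\cap B_r(x))\le c\eps r^k$ for all $x$ and all $r\le r_0/4$.

By the density theorem \cite[2.10.19(4)]{fed}, the finite measure $\mu\llcorner(X\setminus\cS)$ has $k$-density zero at $\haus^k$-almost every point of $\cS$, and hence at $\mu$-almost every point of $\cS$. Therefore $\Theta^{*,k}(\mu,x)\le c\eps$ for $\mu$-a.e.\ $x\in\cS$. Let $r_0\to0$ and then $\eps\to0$. We find $\Theta^{*,k}(\mu,x)=0$ for $\mu$-a.e.\ $x\notin R$. By hypothesis, this forces $\mu(X\setminus R)=0$.\qed

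\subsection{The upper limit of integration}\label{sec:limit}
We prove Remark \ref{rem:limit}. Let $X$ be uniformly smooth, and choose $t>0$ and $\eta\in(0,1)$ with $2(\rho_X(t)+\eta)/t\le1/2$. Suppose that $\|x\|\le1$ and that unit functionals $f,g$ satisfy $f(x),g(x)\ge1-\eta$. Evaluating $f$ at $x/\|x\|+ty$ and $g$ at $x/\|x\|-ty$, for unit vectors $y$, gives $\|f-g\|\le1/2$.

It follows that no three points $x_1,x_2,x_3\in B_1(0)$ have mutual distances at least $2-\eta$. Otherwise, take unit functionals $f_{ij}=-f_{ji}$ norming $x_i-x_j$. They satisfy $f_{ij}(x_i)\ge1-\eta$, and so
\[
2f_{12}=(f_{12}-f_{13})+(f_{23}-f_{21})+(f_{32}-f_{31})
\]
would have norm at most $3/2$.

Thus $\cS$ is covered by at most two balls $B^i=B_{2-\eta}(s_i)$ with $s_i\in\cS$. If \eqref{eq:hyp} holds with upper limit $2$, then $\beta(s_i,2-\eta)^q\le c(\eta)M$ by \eqref{eq:mono}. This bounds the $\beta$-numbers of $\mu\llcorner B^i$ on all balls of radius $r\ge2$. So Theorem \ref{thm:main} applies to $\mu\llcorner B^i$ and $\cS\cap B^i$, with $c(\eta)M$ in place of $M$, and we add the results.

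Finally, let $X=\ell^1$, $k=\alpha=1$ and $q=2$. Take $s_i=(1-1/N)e_i$ for $1\le i\le N$, with $r_{s_i}=1/2$ and $\mu=\sum_i\delta_{s_i}$. Then $\beta(s_i,r)$ vanishes for $r\le2-2/N$, and it is at most $cN^{1/2}$ for larger $r$. So the integral up to $2$ is at most $cN^{-1/2}$. But each ball $B_{1/2}(s_i)$ contains only one atom, so the conclusion of Theorem \ref{thm:main} fails for large $N$.\qed

\end{document}
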